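\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\numberwithin{equation}{section}

\title{{\sc An elementary approach to the infinite divisibility of some two-sided distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldie (1967) and Steutel (1967) showed that mixtures of exponential distributions are infinitely divisible, and a result of Kaluza (1928) gives the same for log-convex distributions on $\{0,1,\ldots\}$. Sapatinas, Shanbhag \& Gupta (2011) obtained a two-sided theorem of this kind: a distribution on the integers is infinitely divisible if its successive decrements, read outwards from the origin, form a log-convex sequence on each side. Their proof combines an approximation, the Wiener-Hopf factorization for the ladder heights of a random walk, and Kaluza's result. We give a short proof that needs none of these. It rests on the fact that a finite Markov chain has a stationary distribution, and it shows directly that the distribution is that of the difference of two independent compound geometric random variables.

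\vspace{2mm}
\noindent{\bf Key words and phrases}: Compound geometric distributions; Infinite divisibility; Log-convexity; Renewal equation; Stationary distributions

\vspace{2mm}
\noindent{\bf AMS Subject Classification}: Primary 60E07; secondary 60E05, 60J10
\end{abstract}

\section{Introduction}

Goldie (1967) and Steutel (1967) proved that every mixture of exponential distributions is infinitely divisible (i.d.). Goldie's argument draws on Kaluza (1928), whose result implies that a log-convex distribution $\{p_x: x=0,1,\ldots\}$ is compound geometric. The reason is that the renewal equation
\begin{equation}\label{eq:ren}
p_n=\sum_{k=1}^{n}c_k\,p_{n-k},\qquad n=1,2,\ldots,
\end{equation}
determines $c_1,c_2,\ldots$ one at a time, and log-convexity makes each of them nonnegative.

Two-sided versions of the Goldie-Steutel theorem, for completely monotone densities and sequences, are found in Shanbhag \& Sreehari (1977, Theorem 5) and Steutel \& van Harn (2004, Theorems VI.3.13 and VI.7.10). Rao {\em et al.}\ (2009, Section 4) derived such results from the Wiener-Hopf factorization for random walks. Recently, Kwa\'snicki \& Wszo{\l}a (2026) have studied the factorization of two-sided completely monotone sequences in detail by complex-analytic methods.

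Sapatinas, Shanbhag \& Gupta (2011, Theorem 3.1) weakened complete monotonicity to log-convexity of the decrements on each side of the origin. Their proof, the only earlier one of which we are aware, develops that of Rao {\em et al.}\ (2009). It first modifies one tail so that a moment generating function exists, and builds a zero-mean random walk from second differences. It then applies the Wiener-Hopf factorization to this walk and uses formulae for the ladder height distributions to see that the factors are log-convex. Finally it applies Kaluza's result to each factor and takes a weak limit.

Our observation is that one can simply solve (\ref{eq:ren}) again, with the sum now extended over all $k\ge1$. The system is no longer triangular, so induction is unavailable. However, after differencing, its truncations reduce to the equilibrium equations of finite Markov chains, and so they have nonnegative solutions. Doing this on each side of the origin proves the theorem.

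Section \ref{sec:aux} contains two lemmas that carry out this plan. In Section \ref{sec:main} we deduce the theorem in its full generality, recover its known corollaries, and add some remarks, including an account of the ideas that we have borrowed.

\section{Two lemmas and a preliminary observation}\label{sec:aux}

As in Sapatinas {\em et al.}\ (2011), we allow log-convex sequences to have zero terms.

\begin{defin}
A sequence $\{g_n: n=0,1,\ldots\}$ of nonnegative reals is log-convex if $g_{n+1}^2\le g_n\,g_{n+2}$ for all $n\ge0$.
\end{defin}

\begin{remark}\label{rem:lc}
{\rm Increasing $g_0$ preserves log-convexity. Also, if $g_m>0$ for some $m\ge1$, then both neighbours of $g_m$ are positive, and hence so are all the terms. Thus either $g_n=0$ for all $n\ge1$, or all the terms are positive and $g_{n+1}/g_n$ is nondecreasing. In both cases, a log-convex sequence that tends to $0$ is nonincreasing.}
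\end{remark}

The first lemma concerns $N$ functions on a cycle of $N$ points, the $k$th of which can increase only on stepping to the point $k$.

\begin{lemma}\label{lem:cycle}
Let $f_1,\ldots,f_N$ be real functions on $\{1,\ldots,N\}$, and write $f_k(0)$ for $f_k(N)$. If
\begin{equation}\label{eq:cycle}
f_k(n)\le f_k(n-1)\qquad\text{for all } k,n\in\{1,\ldots,N\} \text{ with } n\ne k,
\end{equation}
then some convex combination $\sum_k\mu_kf_k$ is constant.
\end{lemma}

\noindent{\bf Proof.} The matrix $Q$ with entries $Q_{kn}=f_k(n-1)-f_k(n)$ is nonnegative off the diagonal, and its rows sum to zero. Hence $P=I+\varepsilon Q$ is stochastic for small $\varepsilon>0$. Let $\mu$ be a stationary distribution of $P$; for instance, take a limit point of $m^{-1}\sum_{j=1}^{m}\pi P^j$ as $m\to\infty$, where $\pi$ is any probability vector. Then $\mu Q=0$, which says that $\sum_k\mu_kf_k(n-1)=\sum_k\mu_kf_k(n)$ for each $n$. \hfill$\Box$

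\begin{lemma}\label{lem:ren}
Let $\{p_x: x\in\ZZ\}$ be a probability distribution, and put $d_x=p_x-p_{x+1}$. Suppose that
\begin{equation}\label{eq:hyp}
\{d_0,d_1,\ldots\}\ \text{is nonnegative and log-convex,}\quad\text{and}\quad d_{-1}\le d_{-2}\le\cdots\le0.
\end{equation}
Then there exist $c_1,c_2,\ldots\ge0$, with $\sum_kc_k<1$, such that
\begin{equation}\label{eq:ren2}
p_n=\sum_{k=1}^{\infty}c_k\,p_{n-k},\qquad n=1,2,\ldots.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} If $d_n=0$ for all $n\ge1$, then $p_n=0$ for all $n\ge1$, and we take every $c_k$ to be $0$. Otherwise, by Remark \ref{rem:lc}, we have $d_0\ge d_1\ge\cdots>0$, with $d_{n+1}/d_n$ nondecreasing in $n\ge0$. Fix $N$, and define
$$
f_k(n)=d_{n-k}/d_n,\qquad k,n\in\{1,\ldots,N\}.
$$
These functions satisfy (\ref{eq:cycle}):
\begin{itemize}
\item if $k<n$, the required inequality is $d_{n-k}/d_{n-k-1}\le d_n/d_{n-1}$, which holds by log-convexity;
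\item if $2\le n<k$, it follows from $d_{n-k}\le d_{n-k-1}\le0$ and $0<d_n\le d_{n-1}$;
\item if $1=n<k$, it holds because $f_k(1)\le0<f_k(N)$.
\end{itemize}
By Lemma \ref{lem:cycle}, some convex combination $\sum_k\mu_kf_k$ equals a constant $\lambda$. Since $f_k(N)\ge1$ for every $k$, we have $\lambda\ge1$. Put $c_k^{(N)}=\mu_k/\lambda$ for $k\le N$ and $c^{(N)}_k=0$ for $k>N$. These numbers are nonnegative, have sum at most $1$, and satisfy
\begin{equation}\label{eq:diff}
d_n=\sum_{k=1}^{\infty}c_k^{(N)}d_{n-k},\qquad n=1,\ldots,N.
\end{equation}

Now let $N\to\infty$ along a subsequence on which each $c_k^{(N)}$ converges, say to $c_k$; then $\sum_kc_k\le1$. For fixed $n$, the terms of (\ref{eq:diff}) with $k>M$ contribute at most $\sup_{k>M}|d_{n-k}|$ in absolute value, uniformly in $N$, and this bound tends to $0$ as $M\to\infty$. Hence $d_n=\sum_kc_kd_{n-k}$ for all $n\ge1$. As $\sum_x|d_x|<\infty$ and $p_x=\sum_{j\ge0}d_{x+j}$, adding these equations from the $n$th onwards gives (\ref{eq:ren2}). Summing (\ref{eq:ren2}) in turn, we get
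$$
\sum_{n\ge1}p_n=\sum_{k\ge1}c_k\sum_{x\ge1-k}p_x\ \ge\ \Big(\sum_{k\ge1}c_k\Big)\Big(p_0+\sum_{n\ge1}p_n\Big).
$$
Since $p_0\ge d_0>0$, it follows that $\sum_kc_k<1$. \hfill$\Box$

\section{Results for distributions with log-convex decrements}\label{sec:main}

Subsection \ref{sub:thm} completes the proof of the theorem and derives its consequences. Subsection \ref{sub:rem} comments on the argument.

\subsection{The main theorem and its consequences}\label{sub:thm}

The following is Theorem 3.1 of Sapatinas {\em et al.}\ (2011), with the factorization added to its conclusion. We count the point mass at $0$ as compound geometric.

\begin{theorem}\label{th:main}
Let $\{v_j: j=1,2,\ldots\}$ and $\{v_{-j}: j=1,2,\ldots\}$ be nonnegative log-convex sequences, let $K>0$, and suppose that a probability distribution $\{p_x: x\in\ZZ\}$ is given by
\begin{equation}\label{eq:form}
Kp_{\pm n}=\sum_{j>n}v_{\pm j}\quad(n=1,2,\ldots),\qquad
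Kp_0=\max\Big\{\sum_{j\ge1}v_{-j},\ \sum_{j\ge1}v_j\Big\}.
\end{equation}
Then $\{p_x\}$ is i.d. More precisely, it is the distribution of $Y-Z$, where $Y$ and $Z$ are independent compound geometric random variables on $\{0,1,\ldots\}$.
\end{theorem}

\noindent{\bf Proof.} For either choice of sign, $K(p_{\pm n}-p_{\pm(n+1)})$ equals $v_{\pm(n+1)}$ when $n\ge1$, and is at least $v_{\pm1}$ when $n=0$. So, by Remark \ref{rem:lc},
\begin{equation}\label{eq:dec}
\{p_n-p_{n+1}\}_{n\ge0}\ \text{ and }\ \{p_{-n}-p_{-n-1}\}_{n\ge0}\ \text{ are nonnegative and log-convex,}
\end{equation}
and both sequences are nonincreasing. Lemma \ref{lem:ren} therefore applies to $\{p_x\}$ and to $\{p_{-x}\}$. Call the resulting coefficients $a_k$ and $b_k$, respectively, and put
$$
\phi(t)=\sum_{x\in\ZZ}p_xe^{ixt},\qquad A(t)=\sum_{k\ge1}a_ke^{ikt},\qquad B(t)=\sum_{k\ge1}b_ke^{-ikt},\qquad t\in\RR.
$$
All three series converge absolutely.

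Equation (\ref{eq:ren2}) says that $\phi(1-A)$ contains no term $e^{int}$ with $n>0$. The same is true of $1-B$, and hence of the product $\phi(1-A)(1-B)$. By symmetry, this product contains no term $e^{int}$ with $n<0$. It is thus constant, and, evaluating it at $t=0$, we obtain
\begin{equation}\label{eq:fact}
\phi(t)=\frac{1-A(0)}{1-A(t)}\cdot\frac{1-B(0)}{1-B(t)}.
\end{equation}
Since $a_k\ge0$ and $A(0)<1$, the first factor is the characteristic function of a compound geometric variable $Y$. It is i.d., because it can be written in the compound Poisson form $\exp\{\sum_{m\ge1}(A(t)^m-A(0)^m)/m\}$. Likewise, the second factor is the characteristic function of $-Z$ with $Z$ compound geometric, and is i.d. The theorem follows. \hfill$\Box$

\medskip

Condition (\ref{eq:dec}) is in fact equivalent to the hypothesis of the theorem, as one sees by taking $K=1$ and $v_{\pm j}=p_{\pm(j-1)}-p_{\pm j}$. This form leads quickly to Corollaries 3.1--3.4 of Sapatinas {\em et al.}\ (2011), which we group in pairs.

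\begin{col}\label{col:disc}
$(i)$ Any mixture of a distribution satisfying (\ref{eq:form}) with the point mass at $0$ is i.d. $(ii)$ A distribution $\{p_x: x\in\ZZ\}$ is i.d.\ if $\{p_n\}_{n\ge0}$ and $\{p_{-n}\}_{n\ge0}$ are completely monotone.
\end{col}

\noindent{\bf Proof.} In $(i)$, mixing multiplies the sequences in (\ref{eq:dec}) by a constant and then increases their first terms, so (\ref{eq:dec}) is preserved. In $(ii)$, these sequences are completely monotone. By Hausdorff's theorem they are moment sequences of measures on $[0,1]$, and so they are log-convex by the Cauchy-Schwarz inequality. \hfill$\Box$

\begin{col}\label{col:cont}
Let $f$ be a probability density with $f(\pm x)=\int_x^\infty g_\pm(y)\,dy$ for $x>0$, where $g_+$ and $g_-$ are nonnegative measurable functions satisfying
$$
g_\pm^2(u+h)\le g_\pm(u)\,g_\pm(u+2h),\qquad u>0,\quad 0<h<1.
$$
Then any mixture of this distribution with the point mass at $0$ is i.d. In particular, this holds if $f(x)$ and $f(-x)$ are completely monotone on $(0,\infty)$.
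\end{col}

\noindent{\bf Proof.} Let $X$ have the mixed distribution, with mass $\alpha$ at $0$. For $0<h<1$, let $X_h$ be the integer obtained by rounding $X/h$ towards zero, and let $\{p_x\}$ be its distribution. Then
$$
p_{\pm n}-p_{\pm(n+1)}\ \ge\ (1-\alpha)\int_0^h\!\!\int_0^h g_\pm(nh+y+z)\,dy\,dz,\qquad n=0,1,\ldots,
$$
with equality for $n\ge1$. The right-hand side is log-convex in $n$ by the Cauchy-Schwarz inequality. Hence (\ref{eq:dec}) holds, and $hX_h$ is i.d. Since $|hX_h-X|<h$ and weak limits of i.d.\ distributions are i.d., so is $X$.

For the last assertion, take $g_\pm(x)=-\frac{d}{dx}f(\pm x)$. These functions are completely monotone, and so are Laplace transforms of measures by Bernstein's theorem. The Cauchy-Schwarz inequality then gives the required condition. \hfill$\Box$

\subsection{Remarks on the argument}\label{sub:rem}

\begin{remark}
{\rm Several of the ideas above are not ours. The aim of splitting $\phi$ into two one-sided compound geometric factors comes from Rao {\em et al.}\ (2009) and Sapatinas {\em et al.}\ (2011). The latter reach such a splitting for their approximating distributions, and show also that those factors are log-convex, a property that we neither use nor prove. The passage to Corollary \ref{col:cont} by discretization is theirs too. Comparing the ratios $d_{n-k}/d_n$ at consecutive values of $n$ is the device in the usual inductive proof of Kaluza's result. Concluding that a Fourier series with neither positive nor negative frequencies is constant is a standard step in the Wiener-Hopf method.

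What we believe to be new is the proof of Lemma \ref{lem:ren}, in which those comparisons are arranged around a cycle and read as transition rates. It constructs the factors in (\ref{eq:fact}) directly, so that no factorization theorem has to be invoked.}
\end{remark}

\begin{remark}
{\rm Kaluza's result for probability distributions can be obtained from the same argument. Indeed, Lemma \ref{lem:ren} remains true if we fix $r\in[0,1]$ and impose (\ref{eq:hyp}) on $d_x=p_x-rp_{x+1}$. The only change in the proof is that $p$ is recovered from $d$ by the formula $p_x=\sum_{j\ge0}r^jd_{x+j}$, with $0^0=1$. For $r=0$, condition (\ref{eq:hyp}) says precisely that $\{p_x\}$ is a log-convex distribution on $\{0,1,\ldots\}$, and (\ref{eq:ren2}) becomes (\ref{eq:ren}).

Consequently, the conclusion of Theorem \ref{th:main} holds whenever $\{p_x\}$ and $\{p_{-x}\}$ both satisfy this version of (\ref{eq:hyp}), possibly with different values of $r$. The theorem as stated is the case in which both values are $1$.}
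\end{remark}

\end{document}
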